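\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic models of semialgebraic sets]{Algebraic models of closed\\
semialgebraic sets\\ over Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Henselian valued field of characteristic zero whose value
group has a least positive element. We prove that every closed subset
of $K^{n}$ given by a Boolean combination of valuation inequalities is
isometric to an algebraic set, and that $n+1$ cubic equations of one
fixed shape provide a homeomorphic model. Thus, in every dimension,
these sets are free of obstructions of the kind found over the reals
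by Sullivan, Akbulut--King and McCrory--Parusi\'nski. Continuous maps
between them become polynomial on suitable models. Over $p$-adic
fields and over $\mathbb{C}((t))$ we determine exactly which sets are
images of algebraic sets under injective polynomial maps, and we show
that every closed definable set is the orbit space of an algebraic set
under a finite abelian group. Over $\mathbb{C}((t))$ the group cannot
be removed, even up to definable homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $K$ is a Henselian valued field of
characteristic zero, with valuation $v$, value group $\Gamma$ and
valuation ring $R$. We assume that $\Gamma$ has a least positive
element, denoted by $1$, and we fix $t\in K$ with $v(t)=1$. The residue
field and the rank of $\Gamma$ are arbitrary. The finite extensions of
$\mathbb{Q}_{p}$ and the fields $\Bbbk((t))$ with
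$\operatorname{char}\Bbbk=0$ are the main examples. For a tuple $x$ we
put $v(x):=\min_{i}v(x_{i})$. An \emph{isometry} is a bijection which
preserves $v(x-x')$. An \emph{algebraic set} is the common zero set in
$K^{n}$ of some polynomials over $K$.

\vspace{1ex}

Let $m$ be a positive integer for which the group $K^{\times m}$ of
non-zero $m$-th powers has finite index in $K^{\times}$. A subset of
$K^{n}$ is \emph{$m$-semialgebraic} if it is a finite Boolean
combination of the \emph{basic closed sets}
$$ V(f,g):=\{x:\ v(f(x))\le v(g(x))\},\qquad
   P_{m}(f):=\{x:\ f(x)\in K^{\times m}\cup\{0\}\}, $$
where $f,g\in K[x]$. For $m=1$ these are the valuative semialgebraic
sets of Nowak~\cite[Section~10]{Now}. Definability will refer to the
language of valued fields, with parameters. Over a finite extension of
$\mathbb{Q}_{p}$ and over $\mathbb{C}((t))$, every definable set is
$m$-semialgebraic for some $m$ (see \cite{Mac,P-R} and
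\cite[Fact~3.3]{CK-U}).

\vspace{1ex}

Nowak~\cite{Now} studies the rational points of varieties inside the
larger class of definable sets. One may ask how much larger that class
really is. Over the reals this is the classical problem of
characterizing algebraic sets topologically. Closed smooth manifolds
have algebraic models by the Nash--Tognoli theorem~\cite{Tog}, but a
closed half-line has none, because every link in a real algebraic set
has even Euler characteristic~\cite{Sul}. Further conditions appear in
dimension three~\cite{A-K}, and a great many more in dimension
four~\cite{McC-P}. Our main result shows that the situation over $K$
is entirely different.

\begin{theorem}\label{main}
Let $S\subset K^{n}$ be a closed valuative semialgebraic set. There are
polynomials $f_{0},g_{0},\ldots,f_{n},g_{n}\in K[x]$ such that the
projection $(x,y)\mapsto x$ maps the algebraic set
$$ \{(x,y)\in K^{n}\times K^{n+1}:\ \
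   t\,y_{i}^{3}+f_{i}(x)^{2}\,y_{i}=g_{i}(x)^{3},\ \ i=0,\ldots,n\} $$
homeomorphically onto $S$. If $S$ is bounded, they can be chosen so
that this homeomorphism is an isometry.
\end{theorem}

The next theorem treats several sets at once and allows power
conditions. We write $\mu_{m}(K)$ for the group of $m$-th roots of
unity in $K$.

\begin{theorem}\label{ambient}
Let $S_{1},\ldots,S_{k}\subset K^{n}$ be closed $m$-semialgebraic sets.
There are a closed subscheme $X\subset\mathbb{A}^{n}\times\mathbb{A}^{N}$
and a group $H=\mu_{m}(K)^{s}$, acting on $X$ by multiplying the last
$s$ coordinates, such that the projection
$\sigma:X\to\mathbb{A}^{n}$ has the following properties:
\begin{enumerate}
\item $\sigma$ is finite and flat;
\item $\sigma$ induces a homeomorphism $X(K)/H\to K^{n}$;
\item the preimage of each $S_{i}$ in $X(K)$ is an algebraic set.
\end{enumerate}
If $\mu_{m}(K)=\{1\}$, there is also an algebraic subset of $K^{n+N}$
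which projects isometrically onto $K^{n}$ and in which the preimages of
all the $S_{i}$ are algebraic.
\end{theorem}

For the two most studied kinds of fields there is an exact converse.

\begin{theorem}\label{converse}
Suppose that $K$ is a finite extension of $\mathbb{Q}_{p}$, or that its
residue field is algebraically closed of characteristic zero. For
$S\subset K^{n}$ the following conditions are equivalent:
\begin{enumerate}
\item $S=\varphi(Y)$ for an algebraic set $Y$ and a polynomial map
$\varphi$ which is injective on $Y$;
\item $S$ is $m$-semialgebraic for some $m$ with $\mu_{m}(K)=\{1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Over $\mathbb{Q}_{p}$ with $p$ odd, the condition on $m$ means that $m$
is prime to $p-1$. Over $\mathbb{C}((t))$ it means that $m=1$. In
particular, injective images of algebraic sets over these fields form a
Boolean algebra.
\end{remark}

We rely on resolution of singularities~\cite{Hir} and on Moret-Bailly's
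extension~\cite{MB} of Greenberg's approximation theorem. They give a
\L{}ojasiewicz inequality (Section~2), which in turn gives a description
of closed sets without negations (Section~3). These two steps follow
known patterns. In equicharacteristic zero the bounded form of the
inequality is contained in \cite[Section~11]{Now}. The passage from it
to a finiteness theorem is modelled on the real
case~\cite[Section~2.7]{BCR}; for the $p$-adic background
see~\cite{E-Rob}. The bound on the number of inequalities is an
elementary analogue of the theorems of Br\"ocker and Scheiderer
(cf.~\cite{BCR}).

\vspace{1ex}

The key step, in Section~4, is a polynomial $\Phi(a,b,y)$ having exactly
one root $y\in K$ for every $(a,b)\in K^{2}$. It is a product of two
cubics, and the factor which vanishes tells whether $v(a)\le v(b)$.
Detecting the valuation ring by solvability of an equation is an old
idea of J.~Robinson~\cite{J-Rob} and Ax~\cite{Ax}, and real
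semialgebraic sets were presented as projections of algebraic sets by
Motzkin~\cite{Mot} and Andradas--Gamboa~\cite{A-G}. What matters here
is that the root is unique and is a Lipschitz function of $(a,b)$, also
at the origin. The $p$-adic normal forms of Cluckers~\cite{Cl} and
Darni\`ere~\cite{Dar} are of a different kind: they hold up to
semialgebraic bijection and homeomorphism, respectively, and do not
preserve distances.

\vspace{1ex}

Theorems~\ref{main} and~\ref{ambient} are proven in Section~5, together
with a version for non-singular models, and Theorem~\ref{converse} in
Section~6. Section~7 shows that neither the group $H$ nor the hypothesis
on $\Gamma$ can simply be dropped. We first record three consequences
of Theorem~\ref{ambient}.

\begin{corollary}\label{cor-orbit}
Over a finite extension of $\mathbb{Q}_{p}$ and over $\mathbb{C}((t))$,
every closed definable subset of $K^{n}$ is the image of the rational
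points of a variety under a finite morphism, and is homeomorphic to
their orbit space under a finite abelian group.\hfill$\Box$
\end{corollary}

\begin{corollary}
Let $\mu_{m}(K)=\{1\}$, let $S$ and $T$ be closed $m$-semialgebraic
sets, and let $\psi:S\to T$ be a continuous map with $m$-semialgebraic
graph. There are algebraic sets $S'$ and $T'$, projecting
homeomorphically onto $S$ and $T$, such that the map $S'\to T'$ induced
by $\psi$ is a coordinate projection.
\end{corollary}

\begin{proof}
Take a model $\sigma:T'\to T$ from Theorem~\ref{ambient}. The set
$\{(x,z)\in S\times T':\psi(x)=\sigma(z)\}$ is closed and
$m$-semialgebraic, and it projects homeomorphically onto $S$. Let $S'$
be an algebraic model of it.
\end{proof}

\begin{corollary}
Let $\mu_{m}(K)=\{1\}$ and let $S\subset R^{n}$ be closed and
$m$-semialgebraic. There is a finitely presented closed subscheme
$Y\subset\mathbb{A}^{n+N}_{R}$ such that, for every $l\ge0$, projection
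identifies the image of $Y(R)$ modulo $t^{l}$ with the image of $S$
modulo $t^{l}$.
\end{corollary}

\begin{proof}
After a translation in the last $N$ coordinates, an isometric model of
$S$ lies in $R^{n+N}$.
\end{proof}

Over a $p$-adic field, the Poincar\'e series~\cite{Den} and the
tree~\cite{Hal} of such a set are therefore those of an affine scheme.

\section{A \L{}ojasiewicz inequality on closed semialgebraic sets}

For $a=(a_{0},\ldots,a_{k-1})\in K^{k}$ put
$$ \langle a\rangle:=a_{0}^{2k}+t\,a_{1}^{2k}+\cdots+t^{k-1}a_{k-1}^{2k}. $$
When two tuples are compared, the shorter is padded with zeros.

\begin{lemma}\label{bracket}
We have $2k\,v(a)\le v(\langle a\rangle)\le 2k\,v(a)+k-1$. In particular
$\langle a\rangle=0$ only for $a=0$. Moreover, for $a,b\in K^{k}$,
$$ v(a)<v(b)\iff v(t^{k-1}\langle a\rangle)<v(\langle b\rangle). $$
\end{lemma}

\begin{proof}
As $1$ is the least positive element of $\Gamma$, an integer $i$ with
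$0<i<l$ never lies in $l\Gamma$. So the non-zero terms of
$\langle a\rangle$ have distinct values, which gives the first claim.
If $v(a)<v(b)$, then
$v(t^{k-1}\langle a\rangle)\le 2k\,v(a)+2k-2<2k\,v(b)\le v(\langle b\rangle)$.
If $v(b)\le v(a)$, then
$v(\langle b\rangle)\le 2k\,v(a)+k-1\le v(t^{k-1}\langle a\rangle)$.
\end{proof}

Hence every algebraic set is the zero set of one polynomial. The sets
$$ \{x:\ v(f(x))<v(g(x))\}\qquad\text{and}\qquad\{x:\ f(x)\in K^{\times m}\} $$
will be called \emph{basic open}. The complement of each is a finite
union of basic closed sets. Since the first one equals
$V(tf,g)\cap\{f\ne0\}$ and the second $P_{m}(f)\cap\{f\neq0\}$, every
finite intersection $O$ of basic open sets has the form
\begin{equation}\label{O}
 O=C\cap\{h\ne0\},
\end{equation}
with $C$ a finite intersection of basic closed sets and $h$ a
polynomial. Further, $V(f,g)$ is the union of $\{f=g=0\}$ and
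$\{v(f)<v(tg)\}$, and $K^{\times}$ is a finite union of cosets of
$K^{\times m}$. Consequently, every $m$-semialgebraic set is a finite
union of \emph{pieces} $\{p=0\}\cap O$, where $p$ is a polynomial and
$O$ is a finite intersection of basic open sets.

\begin{proposition}\label{unif}
Every closed $m$-semialgebraic set $A\subset R^{n}$ is a finite union of
coordinate projections of sets $Y(R)$, where the $Y$ are finitely
presented closed subschemes of affine spaces over $R$.
\end{proposition}

\begin{proof}
Consider a quasi-projective $K$-variety $W$, a morphism
$a:W\to\mathbb{A}^{l}$ whose first $n$ components form a map $\varphi$,
and the set $E:=\{w\in W(K):a(w)\in R^{l}\}$. Each piece of $A$ is of
the form $\varphi(E)$. Indeed, if the piece is given by $p=0$,
$v(f_{i})<v(g_{i})$ and $h_{j}\in K^{\times m}$, define $W$ by $p=0$,
$f_{i}\ne0$, $z_{j}^{m}=h_{j}\ne0$, and take for $a$ the functions
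$x_{1},\ldots,x_{n}$ and $g_{i}/(tf_{i})$. So it suffices to show that
any set $\varphi(E)\subset A$ is covered by finitely many projections of
the required kind, all contained in $A$.

We argue by induction on $\dim W$ and may assume that $W$ is integral.
By~\cite{Hir}, some dense open subset $W^{\circ}\subset W$ is also open
in a smooth integral variety $W'$, closed in $\mathbb{P}^{M}$, on which
every $a_{i}$ extends to a morphism to $\mathbb{P}^{1}$. The set
$E':=\{w\in W'(K):a(w)\in R^{l}\}$ is open in $W'(K)$. By the implicit
function theorem over Henselian fields, $W^{\circ}(K)$ is dense in
$W'(K)$ (cf.~\cite[Section~3]{Now}). Thus $E\cap W^{\circ}(K)$ is dense
in $E'$, and $\varphi(E')\subset A$ because $A$ is closed.

The graph of $a$, over the locus where all $a_{i}$ are finite, is a
closed subvariety of $\mathbb{P}^{M}\times\mathbb{A}^{l}$. The set $E'$
consists of its points in $\mathbb{P}^{M}(K)\times R^{l}$, and
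$\mathbb{P}^{M}(K)$ is the union of $M+1$ standard copies of $R^{M}$.
So $\varphi(E')$ is a union of $M+1$ projections of the required kind.
The induction hypothesis applies to $W\setminus W^{\circ}$.
\end{proof}

To handle unbounded sets, put
$$ q(x):=\langle 1,x_{1},\ldots,x_{n}\rangle,\qquad
   \jmath(x):=\frac{(1,x_{1},\ldots,x_{n})}{q(x)}. $$
The polynomial $q$ has degree $d:=2n+2$, and Lemma~\ref{bracket} gives
\begin{equation}\label{q}
 v(q(x))\le d\cdot v(1,x)+n .
\end{equation}
Also $v(q(x))=0$ on $R^{n}$. Hence $v(q(x))\le v(1,x)$ everywhere, and
$\jmath$ takes values in $R^{n+1}$. It is a homeomorphism of $K^{n}$
onto the set $\{(u_{0},u):u_{0}\ne0,\ u_{0}\,q(u/u_{0})=1\}$, which is
closed in $\{u_{0}\ne0\}$.

\begin{proposition}\label{Loj}
Let $A\subset K^{n}$ be closed and $m$-semialgebraic, and let $p,h$ be
polynomials such that $h$ vanishes on $A\cap\{p=0\}$. There are positive
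integers $M,N$ and $c\in K^{\times}$ such that
$$ v(p\,q^{M})\le v(c\,h^{N})\qquad\text{on } A. $$
\end{proposition}

\begin{proof}
The theorem of Moret-Bailly~\cite{MB} applies to every Henselian
valuation ring of characteristic zero. It says that for a finitely
presented $R$-scheme $Z$ there are $N\ge1$ and $\delta\ge0$ with the
following property. For every $\gamma\ge0$ in $\Gamma$, each point of
$Z$ modulo $\{v\ge N\gamma+\delta\}$ agrees modulo $\{v\ge\gamma\}$ with
a point of $Z(R)$.

Suppose first that $A\subset R^{n}$, and scale $p$ and $h$ to have
coefficients in $R$. Let $Y$ be one of the schemes of
Proposition~\ref{unif}, and apply the theorem to $Z:=Y\cap\{p=0\}$. Take
$z\in Y(R)$ with $h(z)\ne0$, and put $\gamma:=v(h(z))+1$. If
$v(p(z))\ge N\gamma+\delta$, then $z$ is congruent modulo
$\{v\ge\gamma\}$ to a point of $Z(R)$. There $h$ vanishes, so
$v(h(z))\ge\gamma$, which is absurd. Hence
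$v(p)\le N\,v(h)+N+\delta$ on $Y(R)$. Taking the largest of the finitely
many constants, we get $v(p)\le v(c\,h^{N})$ on $A$.

In general, apply this to the closed $m$-semialgebraic set
$\jmath(A)\cup(\{0\}\times R^{n})$ and the polynomials
$u_{0}^{e}\,p(u/u_{0})$ and $u_{0}^{e}\,h(u/u_{0})$, where $e\geq1$
exceeds the degrees of $p$ and $h$. Both vanish where $u_{0}=0$. We
obtain $v(p\,q^{e(N-1)})\le v(c\,h^{N})$ on $A$. As $v(q)\le0$, the
exponent of $q$ may be increased.
\end{proof}

\section{The finiteness theorem}

\begin{proposition}\label{finiteness}
Every open $m$-semialgebraic set $U\subset K^{n}$ is a finite union of
finite intersections of basic open sets. Hence every closed
$m$-semialgebraic set is obtained from basic closed sets by finite
unions and intersections.
\end{proposition}

\begin{proof}
Let $B=\{p=0\}\cap O$ be a piece of $U$, with $O=C\cap\{h\ne0\}$ as
in~\eqref{O}. On the closed set $C\setminus U$, the polynomial $h$
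vanishes wherever $p$ does, because $B\subset U$.
Proposition~\ref{Loj} gives $v(pq^{M})\le v(ch^{N})$ on $C\setminus U$.
Therefore
$$ B\ \subset\ O\cap\{v(ch^{N})<v(pq^{M})\}\ \subset\ U, $$
and $U$ is the union of the middle sets over all its pieces.
\end{proof}

For $m=1$ the number of inequalities can be bounded in terms of $n$.

\begin{proposition}\label{few}
Every closed valuative semialgebraic subset of $K^{n}$ has the form
$V(f_{0},g_{0})\cap\ldots\cap V(f_{n},g_{n})$.
\end{proposition}

\begin{proof}
Call a set $\{v(a)<v(b)\}$, with $a,b$ polynomials, \emph{principal}. By
Lemma~\ref{bracket}, such a set is still principal when $a$ and $b$ are
tuples of polynomials. Since
$$ \{v(a)<v(b)\}\cap\{v(a')<v(b')\}=\{v(aa')<v(ba',ab')\}, $$
Proposition~\ref{finiteness} shows that the complement $U$ of the given
set is a finite union of principal sets $U_{i}=\{v(a_{i})<v(b_{i})\}$.
We must show that $n+1$ principal sets suffice. Replacing $b_{i}$ by the
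pair $(b_{i},ta_{i})$ and applying Lemma~\ref{bracket}, we may assume
that $b_{i}$ vanishes only where $a_{i}$ does.

Let $Z\subset K^{n}$ be a non-empty algebraic set. We claim that there
is a principal set $U'\subset U$ such that the Zariski closure of
$(Z\cap U)\setminus U'$ has dimension less than $\dim Z$. Let
$Z_{1},\ldots,Z_{k}$ be the irreducible components of $Z$. For each $l$
choose a polynomial $e_{l}$ which vanishes on the other components but
not on $Z_{l}$. Let $I_{l}$ be the set of those $i$ for which $a_{i}$ is
not identically zero on $Z_{l}$, and put
$$ \beta_{l}:=\prod_{i\in I_{l}}b_{i},\qquad
   \alpha_{l}:=\Bigl(a_{i}\prod_{j\in I_{l}\setminus\{i\}}b_{j}\Bigr)_{i\in I_{l}}, $$
with $\alpha_{l}:=0$ if $I_{l}$ is empty. The set
$\{v(\alpha_{l})<v(\beta_{l})\}$ is contained in $U$, and it contains
$Z_{l}\cap U\cap\{\beta_{l}\ne0\}$. Now define
$$ U':=\{\,v(e_{1}\alpha_{1},\ldots,e_{k}\alpha_{k})<
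           v(e_{1}\beta_{1},\ldots,e_{k}\beta_{k})\,\}. $$
At a point of $U'$ we have $v(\alpha_{l})<v(\beta_{l})$ for some $l$, so
$U'\subset U$. On $Z_{l}\cap\{e_{l}\beta_{l}\ne0\}$, which is a
non-empty Zariski open part of $Z_{l}$, the sets $U'$ and $U$ agree.
This proves the claim.

Apply the claim to $Z=K^{n}$, then to the Zariski closure of the part of
$U$ not yet covered, and so on. After $n+1$ steps nothing is left.
\end{proof}

\section{Two polynomials with essentially one root}

A map $\varphi$ is \emph{Lipschitz} if
$v(\varphi(x)-\varphi(x'))\ge v(x-x')-\gamma$ for a fixed
$\gamma\in\Gamma$. Polynomial maps are Lipschitz on bounded sets. Put
$$ F(a,b,y):=t\,y^{3}+a^{2}y-b^{3},\qquad
   \Phi(a,b,y):=F(a,b,y)\cdot F(tb,a,y). $$

\begin{lemma}\label{cubic}
The equation $F(a,b,y)=0$ has exactly one solution $y\in K$ if
$v(a)\le v(b)$, and none otherwise. For $a\ne0$ the solution is
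$a\,r(b/a)$, where $r:R\to R$ satisfies $v(r(u)-r(u'))\ge v(u-u')$.
\end{lemma}

\begin{proof}
For $a=0$ the equation reads $ty^{3}=b^{3}$. As $1\notin3\Gamma$, it
forces $y=b=0$. For $a\ne0$ put $y=ar$ and $b=au$, so that it becomes
$$ r+t\,r^{3}=u^{3}. $$
If $v(r)<0$, then $1+3v(r)<v(r)$. The left side then has the value
$1+3v(r)\notin3\Gamma$ and is not a cube. So every solution lies in $R$.
On $R$ the map $r\mapsto r+tr^{3}$ preserves distances, and its image is
$R$ by Hensel's lemma. Thus a solution $r(u)$ exists exactly when
$u\in R$, it is unique, and $v(r(u)-r(u'))=v(u^{3}-u'^{3})\ge v(u-u')$.
\end{proof}

\begin{proposition}\label{Phi}
For every $(a,b)\in K^{2}$ the polynomial $\Phi(a,b,y)$ has exactly one
root $\rho(a,b)$ in $K$. The function $\rho:K^{2}\to K$ is Lipschitz and
homogeneous of degree one, and
$$ v(a)\le v(b)\iff F(a,b,\rho(a,b))=0 . $$
\end{proposition}

\begin{proof}
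The cones $\{v(a)\le v(b)\}$ and $\{v(tb)\le v(a)\}$ cover $K^{2}$ and
meet only at the origin, where both cubics have the single root $0$.
Since $\Phi$ is homogeneous, all assertions but the Lipschitz property
follow from Lemma~\ref{cubic}, which also gives $v(\rho(z))\ge v(z)$.

Let $z=(a,b)$ and $z'=(a',b')$, with $v(z)\le v(z')$. If
$v(z-z')\le v(z)+1$, then
$$ v(\rho(z)-\rho(z'))\ge v(z)\ge v(z-z')-1 . $$
Otherwise $z$ and $z'$ lie in the same cone. If it is the first one,
then $v(a')=v(a)=v(z)$, the ratios $u=b/a$ and $u'=b'/a'$ satisfy
$v(u-u')\ge v(z-z')-v(a)$, and
$$ \rho(z)-\rho(z')=(a-a')\,r(u)+a'\,(r(u)-r(u')) $$
has value at least $v(z-z')$. In the second cone the same computation
applies to the pairs $(tb,a)$ and $(tb',a')$.
\end{proof}

Now fix a set $D\ni1$ of representatives of $K^{\times}/K^{\times m}$,
and put
$$ \Psi(a,z):=\prod_{c\in D}\bigl(z^{m}-c\,a^{m+1}\bigr). $$

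\begin{proposition}\label{Psi}
For every $a\in K$ the roots of $\Psi(a,z)$ in $K$ form exactly one
orbit of $\mu_{m}(K)$. They satisfy $z^{m}=a^{m+1}$ if and only if $a$
is an $m$-th power. The projection $(a,z)\mapsto a$ of the zero set of
$\Psi$ onto $K$ is open. If $\mu_{m}(K)=\{1\}$, the unique root
$\tau(a)$ is Lipschitz on bounded sets, and
$\tau(\lambda^{m}a)=\lambda^{m+1}\tau(a)$ for $\lambda\in K$.
\end{proposition}

\begin{proof}
For $a=0$ the only root is $0$. For $a\ne0$ there is exactly one
$c\in D$ with $ca\in K^{\times m}$. This gives the first two claims and
the last formula.

The roots tend to $0$ together with $a$. If
$v(a-a')>v(a)+2v(m)$, Hensel's lemma gives $a'=aw^{m}$ with
$v(w-1)=v(a-a')-v(a)-v(m)>0$. For a root $z$ over $a$, the element
$z':=zw^{m+1}$ is then a root over $a'$, and
\begin{equation}\label{near}
 v(z-z')\ge v(z)-v(a)+v(a-a')-v(m).
\end{equation}
Hence the projection is open.

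Finally, let $\mu_{m}(K)=\{1\}$. On a bounded set we have
$v(\tau(a))\ge v(a)-\gamma$ for a fixed $\gamma$. Take $a,a'$ in that
set with $v(a)\le v(a')$. If $v(a-a')>v(a)+2v(m)$, use~\eqref{near}.
Otherwise $v(\tau(a)-\tau(a'))\ge v(a)-\gamma\ge v(a-a')-2v(m)-\gamma$.
\end{proof}

\section{Construction of the algebraic models}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $S=\bigcap_{i=0}^{n}V(f_{i},g_{i})$ by Proposition~\ref{few}. By
Lemma~\ref{cubic}, the algebraic set in the statement is the graph over
$S$ of the map with components $\rho(f_{i}(x),g_{i}(x))$. By
Proposition~\ref{Phi} this map is continuous, and it is Lipschitz when
$S$ is bounded. Multiplying all $f_{i}$ and $g_{i}$ by $c\in K^{\times}$
leaves $S$ unchanged and multiplies the map by $c$. For bounded $S$ and
large $v(c)$, the map does not increase distances, and then the
projection of its graph is an isometry.
\end{proof}

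\begin{proof}[Proof of Theorem~\ref{ambient}]
By Proposition~\ref{finiteness}, all the sets $S_{1},\ldots,S_{k}$ are
obtained by finite unions and intersections from sets
$V(f_{i},g_{i})$, $1\le i\le l$, and $P_{m}(h_{j})$, $1\le j\le s$.
Define $X\subset\mathbb{A}^{n}\times\mathbb{A}^{l+s}$ by the equations
$$ \Phi(f_{i}(x),g_{i}(x),y_{i})=0,\qquad \Psi(h_{j}(x),z_{j})=0 . $$
Each involves one new variable and is monic in it up to a constant
factor, which gives (1). By Propositions~\ref{Phi} and~\ref{Psi}, the
map $X(K)\to K^{n}$ is continuous, open and surjective, and its fibres
are the orbits of $H$. This gives (2). The preimages in $X(K)$ of
$V(f_{i},g_{i})$ and $P_{m}(h_{j})$ are cut out by the equations
$$ F(f_{i}(x),g_{i}(x),y_{i})=0\qquad\text{and}\qquad z_{j}^{m}=h_{j}(x)^{m+1}, $$
respectively. Finite unions and intersections of algebraic sets are
algebraic, whence (3).

Suppose now that $\mu_{m}(K)=\{1\}$. We first check that the map
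$\jmath$ of Section~2 is Lipschitz. Let $v(q(x))\le v(q(x'))$ and
$\gamma:=v(1,x,x')\le0$. Then $v(q(x))\le d\gamma+n$ by~\eqref{q},
while $v(q(x)-q(x'))\ge v(x-x')+(d-1)\gamma$. Hence
$$ \jmath(x)-\jmath(x')=\frac{(0,x-x')}{q(x)}+
   \jmath(x')\,\frac{q(x')-q(x)}{q(x)} $$
has value at least $v(x-x')-n$.

Let $M$ bound the degrees of all $f_{i},g_{i},h_{j}$. The functions
$f_{i}/q^{M}$, $g_{i}/q^{M}$ and $h_{j}/q^{mM}$ are polynomials in the
components of $\jmath$, so they are bounded and Lipschitz on $K^{n}$. On
$X(K)$ we have
$$ \frac{y_{i}}{q^{M}}=\rho\Bigl(\frac{f_{i}}{q^{M}},\frac{g_{i}}{q^{M}}\Bigr),
   \qquad
   \frac{z_{j}}{q^{(m+1)M}}=\tau\Bigl(\frac{h_{j}}{q^{mM}}\Bigr), $$
and the right sides are Lipschitz functions of $x$. Since $q$ has no
zeros in $K^{n}$, the map
$$ (x,y,z)\longmapsto\bigl(x,\ c\,y/q^{M},\ c\,z/q^{(m+1)M}\bigr),
   \qquad c\in K^{\times}, $$
is a bijection of $K^{n+l+s}$ which carries algebraic sets to algebraic
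sets. For large $v(c)$, the image of $X(K)$ projects isometrically onto
$K^{n}$.
\end{proof}

For sets which are also open, no singularities need be created. This
gives a counterpart of the Nash--Tognoli theorem.

\begin{proposition}
Let $W\subset\mathbb{A}^{n}$ be a closed subvariety, and let $S$ be a
valuative semialgebraic set which is open and closed in $W(K)$. There is
a finite flat morphism $Y\to W$ of degree $3^{n+1}$ which is \'etale at
every point of $Y(K)$ and maps $Y(K)$ homeomorphically onto $S$. In
particular, if $W$ is smooth along $S$, then $Y$ is smooth at all its
rational points.
\end{proposition}

\begin{proof}
Write $K^{n}\setminus S=\bigcup_{i=0}^{n}U_{i}$ with
$U_{i}=\{v(g_{i})<v(f_{i})\}$. These sets cover the closed set
$T:=W(K)\setminus S$. We shrink them one at a time. The set
$T\setminus\bigcup_{j\ne i}U_{j}$ is closed and contained in $U_{i}$, so
$g_{i}$ has no zero on it. By Proposition~\ref{Loj} with $h=1$, we have
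$v(g_{i}q^{M})<v(c)$ there for some $M$ and $c\in K^{\times}$. So $T$
remains covered if $U_{i}$ is replaced with its subset
$$ \{\,v(g_{i}q^{M})<v(f_{i}q^{M},c)\,\}. $$
By Lemma~\ref{bracket}, this subset is $\{v(g_{i}')<v(f_{i}')\}$ for
polynomials $f_{i}',g_{i}'$, where $f_{i}'$ has no zero in $K^{n}$.

In the end $S=W(K)\cap\bigcap_{i}V(f_{i}',g_{i}')$. Define
$Y\subset W\times\mathbb{A}^{n+1}$ by the equations
$F(f_{i}',g_{i}',y_{i})=0$. As before, $Y(K)\to S$ is a homeomorphism.
At a rational point $v(y_{i})\ge v(f_{i}')$, so the derivative
$3ty_{i}^{2}+f_{i}'^{2}$ does not vanish.
\end{proof}

\section{Images of injective polynomial maps}

We shall use the following standard fact (cf.~\cite{E-P}). Let $L/L_{0}$
be a finite extension of Henselian fields with the same residue field,
of characteristic zero. Then
\begin{equation}\label{kummer}
 L\cong L_{0}[T_{1},\ldots,T_{k}]/(T_{1}^{n_{1}}-a_{1},\ldots,T_{k}^{n_{k}}-a_{k})
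\end{equation}
for some $a_{i}\in L_{0}^{\times}$. Indeed, there is no defect, so the
degree equals the order of the quotient of the value groups. One writes
that quotient as a product of cyclic groups of orders $n_{i}$ and lifts
their generators to radicals by Hensel's lemma.

\begin{proof}[Proof of Theorem~\ref{converse}]
(2)$\Rightarrow$(1). Apply Theorem~\ref{ambient} to the basic closed
sets occurring in a description of $S$. The map $X(K)\to K^{n}$ is
bijective, and the preimage of $S$ is a finite disjoint union of sets
$\{p=0,\ h\ne0\}$. Each of them is the injective projection of the
algebraic set $\{p=0,\ hu=1\}$, where $u$ is a new variable. Place these
algebraic sets in distinct parallel hyperplanes and take their union.

\vspace{1ex}

(1)$\Rightarrow$(2). Let $K^{*}$ be an elementary extension of the
valued field $K$. Suppose that $x,x'\in(K^{*})^{n}$ lie in the same sets
$V(f,g)$ and $P_{m}(f)$, for all $f,g$ over $K$ and all $m$ with
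$\mu_{m}(K)=\{1\}$, and that $x=\varphi(y)$ with $y\in Y(K^{*})$. We
shall show that $x'\in\varphi(Y(K^{*}))$. By the compactness theorem,
$S$ is then a Boolean combination of finitely many such sets, and it is
$m$-semialgebraic for the product $m$ of the exponents involved.

Let $E$ and $E'$ be the henselizations of $K(x)$ and $K(x')$ in $K^{*}$.
The hypothesis gives an isomorphism of valued fields $\iota:E\to E'$
over $K$ with $\iota(x)=x'$. Put $L:=E(y)$. It suffices to extend
$\iota$ to an embedding of fields $L\to K^{*}$, since the image of $y$
is then a preimage of $x'$.

The map $\varphi$ is injective on $Y(K^{*})$. It follows that $y$ is
algebraic over $E$. Otherwise the locus of $y$ over $E$ would be a
variety of positive dimension inside the fibre over $x$, smooth at $y$,
and it would have infinitely many $K^{*}$-points by the implicit
function theorem. Injectivity also shows that
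\begin{equation}\label{rigid}
 \text{the inclusion is the only $E$-embedding of $L$ into $K^{*}$.}
\end{equation}

Suppose first that the residue field is algebraically closed of
characteristic zero. Then $K^{*}$ contains all roots of unity, and a
non-zero element of $K^{*}$ is an $l$-th power exactly when its value is
divisible by $l$. Let $L_{0}$ be the maximal unramified subextension of
$L/E$, and write $L$ as in~\eqref{kummer}. Let $\eta$ be any
$E$-embedding of $L$ into an algebraic closure of $K^{*}$. The field
$L_{0}$ is generated by a root of a monic polynomial over the valuation
ring of $E$ with separable reduction. That polynomial splits in $K^{*}$,
so $\eta(L_{0})\subset K^{*}$. As $E$ is Henselian,
$v(\eta(a_{i}))=v(a_{i})$. Hence all $n_{i}$-th roots of $\eta(a_{i})$
lie in $K^{*}$, and $\eta(L)\subset K^{*}$. By~\eqref{rigid} we get
$L=E$, and there is nothing to extend.

Suppose now that $K$ is a finite extension of $\mathbb{Q}_{p}$. Let $w$
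be the coarsening of $v$ on $K^{*}$ by the convex subgroup $\mathbb{Z}$.
It is trivial on $K$, and its residue field is $K$ because $K$ is
locally compact. The fields $E$ and $L$ are Henselian for $w$, both with
residue field $K$. So~\eqref{kummer} holds with $L_{0}=E$. For
$\zeta\in\mu_{n_{i}}(K)$, the substitution $T_{i}\mapsto\zeta T_{i}$ is
an automorphism of $L$ over $E$. Thus~\eqref{rigid} gives
$\mu_{n_{i}}(K)=\{1\}$ for all $i$.

The fields $E$ and $K(x)$ have the same value group and residue field
for $w$. Therefore $a_{i}=b_{i}u_{i}$ with $b_{i}\in K(x)$ and
$w(u_{i}-1)>0$, and $u_{i}$ is an $n_{i}$-th power in $E$. Since $a_{i}$
is an $n_{i}$-th power in $K^{*}$, so is $b_{i}$. Writing
$b_{i}=f(x)/g(x)$, we see that $x$ lies in $P_{n_{i}}(fg^{n_{i}-1})$,
and hence so does $x'$. Thus $\iota(a_{i})$ is an $n_{i}$-th power in
$K^{*}$. By~\eqref{kummer}, $\iota$ extends to $L$.
\end{proof}

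\section{Two obstructions}

Theorem~\ref{converse} concerns polynomial maps. Over $\mathbb{C}((t))$
there is an obstruction even to arbitrary definable homeomorphisms. The
set of squares plays the role of the real half-line.

\begin{proposition}
Let $K=\mathbb{C}((t))$. The closed definable set
$$ A:=\{0\}\cup\{x\in R:\ v(x)\in2\mathbb{Z}\} $$
is not definably homeomorphic to an algebraic set.
\end{proposition}

\begin{proof}
We use two facts. First, a definable subset of $K$ is, close to $0$ and
apart from $0$, a union of spheres $\{v(s)=k\}$. This follows from
quantifier elimination, because for small $s$ the value of a polynomial
in $s$, and hence its power classes, depend only on $v(s)$. Second, the
rational points of a curve near a given one, and distinct from it, lie
on finitely many branches. These correspond to the rational points of
the normalization above the given point, and each has a definable
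injective parametrization by convergent power series. Here one uses the
fact that the normalization map is definably closed on rational points,
which follows from the closedness theorem~\cite[Theorem~1.1]{Now}.

Suppose that $A$ is definably homeomorphic to an algebraic set. That set
is a curve by invariance of dimension~\cite{Dries}, and the image of $0$
is not isolated in it. A branch through this point yields a continuous
definable injection $\theta$ of a ball around $0$ into $A$, with
$\theta(0)=0$.

The graph $G$ of $\theta$ lies on a plane algebraic curve. Let
$s\mapsto(\alpha(s),\beta(s))$ be a branch of this curve at the origin
for which
$$ T:=\{s:(\alpha(s),\beta(s))\in G\} $$
accumulates at $0$. Both series are non-zero, since $G$ is the graph of
an injection. After a change of parameter, $\alpha(s)=cs^{e}$. Near $0$
the set $T$ is a union of spheres, so it is stable under multiplication
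by $e$-th roots of unity. As $G$ is a graph and the parametrization is
injective, $e=1$. By symmetry, $\beta$ has order one too. So $\alpha$
and $\beta$ map small spheres onto spheres, shifting the value by a
constant.

There are finitely many such branches. Hence, for all large $k$,
$\theta$ maps the sphere $\{v=k\}$ onto a sphere $\{v=\kappa(k)\}$, and
$\kappa(k)-k$ is bounded. The map $\kappa$ is injective and takes only
even values. This is impossible, as one sees by counting the integers in
a long interval.
\end{proof}

Thus the group in Corollary~\ref{cor-orbit} cannot be dispensed with
over $\mathbb{C}((t))$. The second obstruction is the familiar parity
argument of real algebraic geometry. It shows that some hypothesis on
the valued field is needed in Theorem~\ref{main}, for it applies to the
Puiseux series over $\mathbb{R}$ and over $\mathbb{C}$.

\begin{proposition}
Let $L$ be a non-trivially valued Henselian field of characteristic zero
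all of whose finite extensions have degree a power of one prime $\ell$.
Then the image of an algebraic set over $L$ under an injective
polynomial map $\varphi$ is a Boolean combination of algebraic sets. In
particular, the valuation ring of $L$ is not such an image.
\end{proposition}

\begin{proof}
Let $Y$ be the reduced Zariski closure of the algebraic set, and $W$ the
Zariski closure of its image. On each component of $Y$ the map $\varphi$
is generically finite. Otherwise, by generic smoothness and the implicit
function theorem, some fibre would have infinitely many rational points.
So $Y$ is finite \'etale, of some degree $e$, over a non-empty open set
$W^{\circ}\subset W$. The number of rational points in the fibre over a
point of $W^{\circ}(L)$ is $0$ or $1$, and it is congruent to $e$ modulo
$\ell$. Hence $W^{\circ}(L)$ is contained in the image or disjoint from
it. We conclude by Noetherian induction on $W$.
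\end{proof}

We end by stating what has not been achieved.

\begin{remark}
Lemma~\ref{cubic} and Proposition~\ref{Phi} hold in any characteristic.
So, over $\mathbb{F}_{q}((t))$ too, every set built from the sets
$V(f,g)$ by finite unions and intersections has an algebraic model. Our
proof that all closed valuative semialgebraic sets are of this form uses
resolution of singularities, and we claim it only in characteristic
zero. The deeper problem of extending the geometry of~\cite{Now} to all
definable sets over $\mathbb{F}_{q}((t))$ is not solved here. Nor do we
give intrinsic conditions for a definable set over $\mathbb{C}((t))$ to
be definably homeomorphic to an algebraic set. By Theorem~\ref{main},
this happens exactly when it is definably homeomorphic to a closed
valuative semialgebraic set.
\end{remark}

\end{document}
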